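\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[Thm]{Definition}
\newtheorem{con}{Conjecture}

\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ICG}{ICG}

\begin{document}
\title{So's conjecture holds for circulant graphs of order $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
So conjectured that different integral circulant graphs of the same order have different spectra. Among orders with two prime divisors, this has been known under restrictions on the exponents or on the primes, most recently for $p^aq$.

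We remove these restrictions and prove the conjecture for all orders $p^aq^b$. The argument also covers all odd orders $p^aqr$, and families with arbitrarily many prime divisors. In addition, we show that the conjecture holds for a positive proportion of all orders.
\end{abstract}

\section{Introduction}

A graph on $\Z_N$ is \emph{circulant} if there is a set $S=-S\subseteq\Z_N\setminus\{0\}$ such that $x$ and $y$ are adjacent exactly when $x-y\in S$. Its \emph{spectrum} is the multiset of its adjacency eigenvalues. These are the sums $\sum_{s\in S}\chi(s)$, where $\chi$ runs over the characters of $\Z_N$. By Fourier inversion, the sums determine $S$ if we know which character belongs to which sum. The spectrum does not record this. Elspas and Turner \cite{ET} showed that circulant graphs of prime order with equal spectra are nevertheless isomorphic. For composite orders this can fail; see \cite{LZ} for a survey.

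So \cite{So} proved that the circulant graphs whose eigenvalues are all integers are precisely the following ones.

\begin{de}
Let $D$ be a set of proper divisors of $N$. The \emph{integral circulant graph} $\ICG(N,D)$ has vertex set $\Z_N$, and $x$ is adjacent to $y$ when $\gcd(x-y,N)\in D$.
\end{de}

After computing the spectra for $N<100$, he proposed that they distinguish these graphs \cite[Conjecture 7.3]{So}.

\begin{con}\label{con:so}
If $\ICG(N,D)$ and $\ICG(N,D')$ have the same spectrum, then $D=D'$.
\end{con}

The conclusion is known to hold when the two graphs are isomorphic, as a consequence of Zibin's conjecture, which is now a theorem (see \cite{DM}). For spectra, progress has been made one type of prime factorization at a time.

\begin{Thm}\label{known}
Let $p,q,r$ be distinct primes. Conjecture \ref{con:so} holds in the following cases.
\begin{enumerate}[(1)]
\item $N=p^a$ or $N=pq$ \cite{So}.
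\item $N=pqr$ \cite{MS}.
\item $N=p^2q^2$ \cite{Zh}.
\item $N=p^aq$ \cite{JY}.
\end{enumerate}
\end{Thm}

Further families, mostly with conditions on the primes, are treated by M\"onius and So \cite{MS}, Zhang \cite{Zh}, and Li and Liu \cite{LL}. The closest result to ours is (4), obtained by Jiang and Yang in 2026. Here we settle the case of two prime divisors completely.

\begin{Thm}\label{main}
Conjecture \ref{con:so} holds for $N=p^aq^b$, for all primes $p,q$ and all $a,b\ge0$.
\end{Thm}

This is a special case of a more general statement. Call a positive integer $m$ \emph{separated} if the sums $\sum_{d\in I}\varphi(d)$ are pairwise different as $I$ runs over the subsets of $\{d: d\mid m,\ d>1\}$.

\begin{Thm}\label{general}
Let $m$ be separated, let $q$ be an odd prime not dividing $m$, and let $N_0=mq^b$ with $b\ge 0$. Let $t\ge0$, and for $1\le i\le t$ let $N_i=N_{i-1}r_i^{c_i}$, where $r_i>2N_{i-1}$ is a prime and $c_i\ge1$. Then Conjecture \ref{con:so} holds for $N=N_t$.
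\end{Thm}

\begin{cor}\label{three}
Conjecture \ref{con:so} holds for $N=p^aqr$, for all distinct odd primes $p,q,r$ and all $a\ge 0$.
\end{cor}

When $N$ itself is separated, the multiplicity of an eigenvalue tells us which characters produce it. Arguments of this kind go back to \cite{So} and are developed in \cite{LL,Zh}. The new point in Theorem \ref{general} is that an arbitrary odd prime power $q^b$ can be adjoined to $m$, with no condition on its size. The number $mq^b$ need not be separated, but reduction of the eigenvalues modulo a suitable power of $q$ removes the influence of $q$ on the multiplicities.

The orders in Theorem \ref{known} have density zero. In the Appendix we count separated integers and obtain the following.

\begin{Thm}\label{density}
The set of $N$ for which Conjecture \ref{con:so} holds has positive lower density.
\end{Thm}

We do not decide the conjecture for arbitrary $N$. Already with three prime divisors, relations such as $\varphi(3)=\varphi(6)$ can put $N$ outside the scope of Theorem \ref{general}.

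\section{Preliminaries; Systems and slices}

\subsection{Basic properties of spectra}

It is convenient to treat several connection sets at once, and to allow them to contain $0$. For $f:\Z_N\to\Z^l$ and a character $\chi$ of $\Z_N$ we write
\[
\hat f(\chi)=\sum_{x\in\Z_N}f(x)\chi(x).
\]
The trivial character is denoted by $\one$. Congruences between vectors are meant coordinatewise. We identify a multiset with its multiplicity function, so multisets can be added and multiplied by positive integers. Two multisets in $\Z^l$ are \emph{congruent modulo} $M$ if their images in $(\Z/M\Z)^l$ agree, counted with multiplicity.

\begin{de}
A function on $\Z_N$ is \emph{radial} if its value at $x$ depends only on the order of $x$.

\smallskip
$\bullet$ A \emph{system} of length $l$ on $\Z_N$ is a radial function $f:\Z_N\to\{0,1\}^l$. Its \emph{spectrum} $\Spec(f)$ is the multiset of the $N$ vectors $\hat f(\chi)$.

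\smallskip
$\bullet$ The integer $N$ is \emph{rigid} if any two systems on $\Z_N$ with the same length and the same spectrum are equal.
\end{de}

The indicator function of $\{x:\gcd(x,N)\in D\}$ is a system of length $1$, and its spectrum is that of $\ICG(N,D)$. Hence Conjecture \ref{con:so} holds for every rigid $N$.

\begin{lem}\label{basic}
Let $f:\Z_N\to\Z^l$ be radial.
\begin{enumerate}[(i)]
\item\label{b1} The vector $\hat f(\chi)$ lies in $\Z^l$ and depends only on the order of $\chi$.
\item\label{b2} If $q$ is a prime not dividing $N$ and $\hat f(\chi)\equiv0\pmod q$ for all $\chi$, then $f\equiv0\pmod q$.
\item\label{b3} If $f$ is a system, then $\Spec(f)$ determines $\hat f(\one)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s$ coprime to $N$ we have $f(sx)=f(x)$, so $\hat f(\chi^s)=\hat f(\chi)$. The characters $\chi^s$ are exactly those with the same order as $\chi$. Moreover, the vectors $\hat f(\chi^s)$ are the Galois conjugates of $\hat f(\chi)$. Its coordinates are therefore rational algebraic integers, which proves \ref{b1}.

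Under the assumption of \ref{b2}, Fourier inversion gives
\[
\frac{N}{q}f(x)=\sum_{\chi}\frac{\hat f(\chi)}{q}\,\overline{\chi(x)}.
\]
The coordinates on the right are algebraic integers. Thus $q$ divides $Nf(x)$, and hence $f(x)$.

For \ref{b3}, note that $f$ is nonnegative. So the $i$th coordinate of $\hat f(\one)$ is the largest $i$th coordinate that occurs in $\Spec(f)$.
\end{proof}

\subsection{Slicing along one prime}

Let $N=mq^b$, where $q$ is a prime not dividing $m$, and identify $\Z_N$ with $\Z_m\times\Z_{q^b}$. For $0\le j\le b$ let $H_j$ be the subgroup of order $q^j$ in $\Z_{q^b}$.

Let $f$ be a system of length $l$ on $\Z_N$. Its $j$th \emph{slice} is the system $f_j$ on $\Z_m$ given by $f_j(x)=f(x,y)$, where $y$ is any element of order $q^j$. Put $f_{b+1}=0$ and
\[
u_j=f_j-f_{j+1}\qquad(0\le j\le b).
\]
Each $u_j$ is radial and takes values in $\{-1,0,1\}^l$. An element of order $q^i$ lies in $H_j$ exactly when $j\ge i$, so by telescoping
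\begin{equation}\label{decomp}
f_i=\sum_{j=i}^bu_j,\qquad f(x,y)=\sum_{j=0}^b u_j(x)\,1_{H_j}(y).
\end{equation}
For $0\le k\le b$ and a character $\chi$ of $\Z_m$, define
\begin{equation}\label{defE}
E_k(\chi)=\sum_{j=0}^kq^j\,\hat u_j(\chi).
\end{equation}
By Lemma \ref{basic}\ref{b1}, this is an integer vector depending only on the order of $\chi$. Let $\E_k$ be the multiset of the $m$ vectors $E_k(\chi)$. For a second system $f'$, the corresponding objects are denoted by $f'_j,u'_j,E'_k,\E'_k$.

\begin{lem}\label{slices}
We have $\hat f(\one)=E_b(\one)$ and
\[
\Spec(f)=\sum_{k=0}^b\varphi(q^{b-k})\,\E_k.
\]
\end{lem}

\begin{proof}
The characters of $\Z_N$ are the pairs $(\chi,\psi)$ of characters of the two factors. The sum of $\psi$ over $H_j$ is $q^j$ if $H_j\subseteq\ker\psi$, and $0$ otherwise. If $\ker\psi=H_k$, then \eqref{decomp} gives $\hat f(\chi,\psi)=E_k(\chi)$. There are $\varphi(q^{b-k})$ characters $\psi$ with this kernel, and the trivial one corresponds to $k=b$.
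\end{proof}

\subsection{Reduction modulo powers of \texorpdfstring{$q$}{q}}

The next lemma separates $\E_k$ from the multisets with larger index, at the cost of knowing it only modulo $q^{k+1}$.

\begin{lem}\label{reduction}
Let $f,f'$ be systems of the same length on $\Z_{mq^b}$ with $\Spec(f)=\Spec(f')$. Let $0\le k\le b$, and suppose that $\E_j=\E'_j$ for all $j<k$. Then
\[
\E_k\equiv\E'_k\pmod{q^{k+1}}\qquad\text{and}\qquad E_k(\one)\equiv E'_k(\one)\pmod{q^{k+1}}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{slices} to both systems and cancel the terms with index below $k$. This leaves
\begin{equation}\label{tail}
\sum_{j=k}^b\varphi(q^{b-j})\,\E_j=\sum_{j=k}^b\varphi(q^{b-j})\,\E'_j.
\end{equation}
Since all the $\hat u_i(\chi)$ are integer vectors, \eqref{defE} shows that
\begin{equation}\label{cong}
E_j(\chi)\equiv E_k(\chi)\pmod{q^{k+1}}\qquad(k\le j\le b),
\end{equation}
and likewise for $f'$. Also $\sum_{j=k}^b\varphi(q^{b-j})=q^{b-k}$. Hence the reduction of \eqref{tail} modulo $q^{k+1}$ says that $q^{b-k}$ copies of $\E_k$ are congruent to $q^{b-k}$ copies of $\E'_k$. Dividing all multiplicities by $q^{b-k}$ gives the first assertion.

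By Lemmas \ref{basic}\ref{b3} and \ref{slices} we have $E_b(\one)=E'_b(\one)$. The second assertion now follows from \eqref{cong} with $j=b$.
\end{proof}

\subsection{Separated integers}

\begin{lem}\label{separated}
Every prime power is separated, and so is every product of two distinct odd primes.
\end{lem}

\begin{proof}
A sequence of positive numbers has distinct subset sums if each term exceeds the sum of the earlier ones. For $p^a$ the sequence is $(p-1)p^i$, $0\le i<a$, which has this property. For odd primes $p<q$ the sequence is $p-1$, $q-1$, $(p-1)(q-1)$, and
\[
(p-1)(q-1)-(p-1)-(q-1)=(p-2)(q-2)-1>0.\qedhere
\]
\end{proof}

\section{The main result and its proof}

We adjoin one prime power at a time, using the following statement.

\begin{Thm}\label{step}
Let $q$ be an odd prime not dividing $m$, and let $b\ge0$. Then $mq^b$ is rigid in each of the following cases:
\begin{enumerate}[(I)]
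\item $m$ is separated;
\item $m$ is rigid and $q>2m$.
\end{enumerate}
\end{Thm}

Throughout the proof, $f$ and $f'$ are systems of length $l$ on $\Z_{mq^b}$ with the same spectrum. We must show that $f=f'$.

\subsection{Proof of Case (I): \texorpdfstring{$m$}{m} is separated}

Suppose that $f\ne f'$. By \eqref{decomp} there is a least $k$ with $u_k\ne u'_k$. For $j<k$ the functions $E_j$ and $E'_j$ coincide, so Lemma \ref{reduction} applies to this $k$. It shows that $\E_k$ and $\E'_k$ are congruent modulo $q^{k+1}$, and that they remain so when the term belonging to the trivial character is deleted from each.

For $d\mid m$ choose a character $\chi_d$ of $\Z_m$ of order $d$. For a residue $\rho\in(\Z/q^{k+1}\Z)^l$ put
\[
I_\rho=\{d: d\mid m,\ d>1,\ E_k(\chi_d)\equiv\rho \ (\mathrm{mod}\ q^{k+1})\},
\]
and define $I'_\rho$ in the same way using $E'_k$. There are $\varphi(d)$ characters of order $d$. Comparing the multiplicities of $\rho$, we find
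\[
\sum_{d\in I_\rho}\varphi(d)=\sum_{d\in I'_\rho}\varphi(d).
\]
As $m$ is separated, $I_\rho=I'_\rho$ for every $\rho$. Together with the congruence at the trivial character, this gives
\[
E_k(\chi)\equiv E'_k(\chi)\pmod{q^{k+1}}\qquad\text{for every character $\chi$ of $\Z_m$.}
\]
On the other hand, the minimality of $k$ yields
\[
E_k(\chi)-E'_k(\chi)=q^k\bigl(\hat u_k(\chi)-\hat u'_k(\chi)\bigr).
\]
So the Fourier transform of $u_k-u'_k$ is divisible by $q$. By Lemma \ref{basic}\ref{b2}, applied on $\Z_m$, we get $u_k\equiv u'_k\pmod q$. The coordinates of $u_k-u'_k$ have absolute value at most $2$, while $q\ge3$. Therefore $u_k=u'_k$, contrary to the choice of $k$.\qed

\subsection{Proof of Case (II): \texorpdfstring{$m$ is rigid and $q>2m$}{m is rigid and q>2m}}

Every coordinate of $\hat u_j(\chi)$ has absolute value at most $m\le(q-1)/2$. Hence every coordinate of $E_k(\chi)$ has absolute value at most $(q^{k+1}-1)/2$. The same bounds hold for $f'$. Consequently, if $\E_k$ and $\E'_k$ are congruent modulo $q^{k+1}$, then they are equal. Lemma \ref{reduction} and induction on $k$ now give $\E_k=\E'_k$ for all $k$.

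In particular, there is a permutation $\sigma$ of the characters of $\Z_m$ such that $E_b(\chi)=E'_b(\sigma\chi)$ for every $\chi$. An integer has at most one expansion in base $q$ with digits of absolute value at most $(q-1)/2$. Applying this to each coordinate of \eqref{defE}, we obtain $\hat u_j(\chi)=\hat u'_j(\sigma\chi)$ for all $j$ and $\chi$. By \eqref{decomp},
\[
\hat f_j(\chi)=\hat f'_j(\sigma\chi)\qquad(0\le j\le b).
\]
Thus $(f_0,\dots,f_b)$ and $(f'_0,\dots,f'_b)$ are systems of length $l(b+1)$ on $\Z_m$ with the same spectrum. Since $m$ is rigid they are equal, and so $f=f'$.\qed

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{general}]
The integer $N_0$ is rigid by Case (I). Each $r_i$ is odd and does not divide $N_{i-1}$, because $r_i>2N_{i-1}$. So $N_1,\dots,N_t$ are rigid by Case (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Allowing an exponent to be zero, we may assume that $p\ne q$. After interchanging the primes if necessary, $q$ is odd. The integer $m=p^a$ is separated, by Lemma \ref{separated} if $a>0$ and trivially if $a=0$. Now apply Theorem \ref{general} with $t=0$.
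\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
By Lemma \ref{separated}, $m=qr$ is separated. Apply Theorem \ref{general} with $t=0$ and with $p^a$ as the adjoined prime power.
\end{proof}

\appendix
\section{Appendix}

Every separated integer is rigid, by Case (I) with $b=0$ and any odd prime $q$ not dividing it. Hence Theorem \ref{density} follows from the next proposition. For an integer $y\ge3$, let $\R_y$ be the set of positive integers with no prime factor up to $y$. Its density is $\delta_y=\prod_{p\le y}(1-1/p)$, and $\delta_y\asymp1/\log y$ by Mertens' theorem.

\begin{prop}
The elements of $\R_y$ that are not separated have upper density $o(\delta_y)$ as $y\to\infty$.
\end{prop}

\begin{proof}
We count such elements $n\le x$, with $y$ fixed and $x\to\infty$. Implied constants are absolute, while terms $o(x)$ may depend on $y$.

At most $x\sum_{p>y}p^{-2}\le x/y$ elements of $\R_y$ up to $x$ fail to be square-free. Write each of the others as $n=p_1\cdots p_s$ with $y<p_1<\dots<p_s$. Call $n$ \emph{sparse} if
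\[
2^i\le\tfrac15\log p_i\qquad(1\le i\le s).
\]

\medskip
{\bf Case 1.} $n$ is not sparse.

Choose $i$ with $2^i>\frac15\log p_i$, and $j$ with $2^{j-1}<\log p_i\le2^j$. Let $\omega_j(n)$ be the number of primes $p\mid n$ with $\log p\le 2^j$. Then
\begin{equation}\label{many}
2^j\ge\log y\qquad\text{and}\qquad 2^{\omega_j(n)}>2^j/10.
\end{equation}
Put $\theta=\sqrt2-1$, and let $\omega(d)$ be the number of distinct prime factors of $d$. We have $2^{\omega_j(n)/2}=\sum_d\theta^{\omega(d)}$, where $d$ runs over the square-free divisors of $n$ all of whose prime factors satisfy $\log p\le2^j$. By inclusion--exclusion, any $d$ has at most $\delta_yx/d+2^y$ multiples in $\R_y$ up to $x$. Therefore
\[
\sum_{n\le x,\ n\in\R_y}2^{\omega_j(n)/2}\le\delta_yx\prod_{\log p\le2^j}\Bigl(1+\frac{\theta}{p}\Bigr)+2^y\sum_{d\le x}\theta^{\omega(d)}.
\]
The product is $O(2^{\theta j})$ by Mertens' theorem. The last sum does not depend on $j$. It is $o(x)$, because $\theta<1$ and the integers with a bounded number of prime factors have density zero. By \eqref{many}, and since $\theta<1/2$, the number of $n$ in this case is
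\[
\ll\sum_{2^j\ge\log y}2^{-j/2}\bigl(\delta_yx\,2^{\theta j}+o(x)\bigr)\ll\delta_yx\,(\log y)^{\theta-1/2}+o(x).
\]

\medskip
{\bf Case 2.} $n$ is sparse and not separated.

Since $p_1$ is separated, there is an $i\ge1$ such that $m=p_1\cdots p_i$ is separated and $mp_{i+1}$ is not. Consider the sums $\sum_{d\mid m}\epsilon_d\varphi(d)$ with $\epsilon_d\in\{-1,0,1\}$. Such a sum vanishes only if all $\epsilon_d$ are zero. Indeed, $m$ is odd, so parity forces $\epsilon_1=0$, and the other coefficients vanish because $m$ is separated.

As $mp_{i+1}$ is not separated, there are two such sums $A$ and $B$, not both with all coefficients zero, satisfying
\[
A+(p_{i+1}-1)B=0.
\]
If $B=0$, then $A=0$ and all coefficients vanish. Hence $B\ne0$ and $p_{i+1}=1-A/B$. The integer $m$ has $2^i$ divisors, so for given $m$ there are at most $9^{2^i}\le p_i^{1/2}$ possibilities for $p_{i+1}$. Each of them exceeds $p_i$, and $n$ is a multiple of $mp_{i+1}$. So a given $m$ accounts for at most $x/(mp_i^{1/2})$ values of $n$. Summing over the square-free $m$ with largest prime factor $p=p_i$, and then over $p>y$, we find that the number of $n$ in this case is at most
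\[
x\sum_{p>y}p^{-3/2}\prod_{\substack{\ell<p\\ \ell\text{ prime}}}\Bigl(1+\frac1\ell\Bigr)\ll x\sum_{p>y}\frac{\log p}{p^{3/2}}\ll\frac{x}{\sqrt y}.
\]

Altogether, the upper density in question is $O\bigl(\delta_y(\log y)^{\theta-1/2}+y^{-1/2}\bigr)=o(\delta_y)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DM} E. Dobson, J. Morris. ``Toida's conjecture is true''. \textit{Electron. J. Combin.} \textbf{9}, R35, 2002.

\bibitem{ET} B. Elspas, J. Turner. ``Graphs with circulant adjacency matrices''. \textit{J. Combinatorial Theory} \textbf{9}, 297--307, 1970.

\bibitem{JY} J. Jiang, C. Yang. ``So's conjecture for integral circulant graphs of order $p^aq$''. \textit{ArXiv preprint}, 2026: \url{https://arxiv.org/abs/2609.20072}.

\bibitem{LL} H. Li, X. Liu. ``So's conjecture for integral circulant graphs of 4 types''. \textit{ArXiv preprint}, 2024: \url{https://arxiv.org/abs/2402.04067}.

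\bibitem{LZ} X. Liu, S. Zhou. ``Eigenvalues of Cayley graphs''. \textit{Electron. J. Combin.} \textbf{29}(2), P2.9, 2022.

\bibitem{MS} K. M\"onius, W. So. ``How many non-isospectral integral circulant graphs are there?''. \textit{Australas. J. Combin.} \textbf{86}, 2023.

\bibitem{So} W. So. ``Integral circulant graphs''. \textit{Discrete Math.} \textbf{306}, 153--158, 2006.

\bibitem{Zh} Y. X. Zhang. ``On isospectral integral circulant graphs''. \textit{ArXiv preprint}, 2023: \url{https://arxiv.org/abs/2310.11545}.

\end{thebibliography}
\end{document}
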